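\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\G{\Gamma}
\def\cA{\mathcal A}
\def\cN{\mathcal N}
\def\cS{\mathcal S}
\def\cI{\mathcal I}

\title{Finiteness theorems for the hypergeometric motives behind supercongruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ramanujan-type series for $1/\pi^k$ and their supercongruences are attributed to Tate classes in hypergeometric motives, and modular supercongruences to factors of rank $2$. We consider all ranks and all cyclotomic upper parameters at once, with lower parameters equal to $1$. We prove that only finitely many of these motives over a given number field have a Tate class, and that only finitely many at the argument $1$ have a factor of rank $2$.
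\end{abstract}
\maketitle

\section{Introduction}

Throughout, $p$ is an odd prime and $(a)_j=a(a+1)\cdots(a+j-1)$. Van Hamme \cite{vH} discovered that Ramanujan's series for $1/\pi$ have $p$-adic companions. One of these, proved by Long \cite{Long} for $p>3$, reads
\begin{equation}\label{eq:vH}
\sum_{j=0}^{(p-1)/2}(6j+1)\frac{(\frac12)_j^3}{j!^3}\,4^{-j}\equiv(-1)^{\frac{p-1}2}p \mod p^4 .
\end{equation}
The complete series has sum $4/\pi$. Supercongruences of a second kind involve modular forms. If $a_p$ is the $p$th coefficient of $\eta(2\tau)^4\eta(4\tau)^4$ and $p>3$, then Kilbourn \cite{Kil} and Long \cite{Long} showed, respectively, that
\begin{equation}\label{eq:mod}
\sum_{j=0}^{(p-1)/2}\frac{(\frac12)_j^4}{j!^4}\equiv a_p \mod p^3,\qquad
\sum_{j=0}^{(p-1)/2}(4j+1)\frac{(\frac12)_j^6}{j!^6}\equiv p\,a_p \mod p^4 .
\end{equation}
Long regarded such congruences as signs of additional symmetry. Our subject is how often this symmetry can occur.

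For $r\ge2$, the \emph{block} $B_r$ is the set of reduced fractions in $(0,1)$ with denominator $r$. A multiset $\alpha=\{\alpha_1,\dots,\alpha_n\}$ is \emph{cyclotomic} if it is a union of blocks, with repetitions allowed. Put $A_j=(\alpha_1)_j\cdots(\alpha_n)_j/j!^n$. The rational Ramanujan-type series have the shape
\begin{equation}\label{eq:ram}
\sum_{j\ge0}Q(j)A_jz^j=\frac{\sqrt c}{\pi^k},\qquad n=2k+1,\quad \deg Q=k,
\end{equation}
with $Q\in\Z[x]$ and $c,z\in\Q$. Zudilin \cite{Zud} observed that their truncations at $j=p-1$ are congruent to $\pm Q(0)p^k$ modulo $p^{n}$. The survey of Cohen and Guillera \cite{CG} lists $36$ convergent examples with $k=1$, ten with $k=2$, one with $k=3$, two with $k=4$, and none beyond.

The accepted explanation lies in the hypergeometric motive $H(\alpha|z)$ with upper parameters $\alpha$ and lower parameters $1,\dots,1$; see \cite{RRV2}. For $z\ne0,1$ it has rank $n$ and weight $n-1$. Let $V_p(\alpha|z)$ be its $p$-adic realization. For $n=2k+1$, we say that $H(\alpha|z)$ \emph{has a Tate class} if, for every $p$, some nonzero vector of $V_p(\alpha|z)(k)$ is fixed by an open subgroup of the Galois group. This holds whenever the motive contains a nonzero algebraic or motivated class. For $k=1$, the Tate class behind \eqref{eq:vH} and the known series \eqref{eq:ram} comes from complex multiplication. For $k=2$, the corresponding factor of the $L$-function was found experimentally by Demb\'el\'e, Panchishkin, Voight and Zudilin \cite{DPVZ}.

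In the same way, \eqref{eq:mod} and the supercongruences of Rodriguez-Villegas proved in \cite{LTYZ} correspond to summands of rank $2$ in $H(\alpha|1)$; see \cite{RRV1}.

For a fixed $\alpha$, a theorem of Cadoret and Tamagawa \cite{CT} leaves only finitely many rational $z$ with a Tate class. It gives no control as $\alpha$ and $n$ vary. We prove that the whole supply is finite.

\begin{theorem}\label{thm:1}
Let $F$ be a number field. There are only finitely many pairs $(\alpha,z)$, with $\alpha$ cyclotomic of any odd size $n=2k+1\ge3$ and $z\in F\setminus\{0,1\}$, such that $H(\alpha|z)$ has a Tate class. In particular, for rational $z$ the exponent $k$ is bounded by an absolute constant.
\end{theorem}

\begin{theorem}\label{thm:2}
There are only finitely many cyclotomic $\alpha$, of any size, such that $H(\alpha|1)$ has a direct summand of rank $2$.
\end{theorem}

The bound in Theorem \ref{thm:1} comes from a single prime, which does not depend on $z$. Call a prime \emph{good} if it divides no denominator of $\alpha$, and \emph{bad} otherwise.

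\begin{theorem}\label{thm:3}
There is an absolute constant $n_0$ with the following property. For each cyclotomic $\alpha$ of size $n=2k+1\ge n_0$, there is a good prime $p$ with
\[
\sqrt n\log^2n\le p\le2\sqrt n\log^2n
\]
such that, for every $z\neq0,1$ in an unramified extension of $\Q_p$, no nonzero vector of $V_p(\alpha|z)(k)$ is fixed by an open subgroup of inertia.
\end{theorem}

One cannot ask for a much smaller prime, because all primes up to a constant times $\sqrt{n\log n}$ may be bad. The theorems concern motives. We do not prove that a bare numerical identity \eqref{eq:ram} forces a Tate class.

Several ideas are borrowed. The Frobenius operator is Dwork's \cite{Dw,Ked}, and we expand it in a shift of the summation index, as in \cite{Long,LTYZ}. The comparison of a degree with a number of zeros in Section \ref{s:zero} is in the manner of Stepanov and of Mason--Stothers. The operator $D$ used there was suggested by the Sen operator of Drinfeld and Bhatt--Lurie \cite{BL}. The choice of primes near $\sqrt n$ by exponential sums goes back to work of S\'ark\"ozy and of Granville and Ramar\'e \cite{GR} on binomial coefficients.

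\section{Preliminaries}

From now on $n$ is sufficiently large, $\ell=\log n$, and all estimates are uniform in $\alpha$ and $z$. We write $\langle h\rangle$ for the least nonnegative residue of $h$ modulo $p$, and $\|s\|$ for the distance from $s$ to $\Z$. Let $K$ be the completed maximal unramified extension of $\Q_p$, with valuation $v$, Frobenius $\sigma$ and residue field $\kappa$.

\subsection{Hypergeometric parameters}
Let $w(s)$ be the number of parameters less than $s$, counted with multiplicity.

\begin{lemma}\label{lem:blocks}
\begin{enumerate}
\item[(a)] The denominators $r$ of the blocks of $\alpha$ have sum at most $n\ell$. Hence $w(s)\le sn\ell$, and there are at most $\sqrt{2n\ell}$ distinct blocks.
\item[(b)] If a prime $q$ divides $r$, then $B_r$ meets every interval $[s,s+2/q)\subset(0,1)$.
\item[(c)] If $r\nmid h$, the mean of $\|hu\|^2$ over $u\in B_r$ exceeds a positive absolute constant.
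\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $r/|B_r|\ll\log\log 3r$ and $|B_r|\le n$. For (b), among two consecutive integers of the form $1+jr/q$, at least one is prime to $r$. In (c), $hu$ runs evenly modulo $1$ over a block $B_{r'}$. The mean is positive for each $r'$, and it tends to $1/12$ because $B_{r'}$ equidistributes as $r'\to\infty$.
\end{proof}

Let $p$ be good and put $w_i=w(i/p)$. The symmetry $\beta\mapsto1-\beta$ of $\alpha$ gives $w_i+w_{p-i}=n$ and $\sum\alpha_j=n/2$. The map $T\beta=\{p\beta\}$ permutes the parameters, and $T\beta\equiv-\lfloor p\beta\rfloor \bmod p$. So exactly $w_{i+1}-w_i$ parameters are congruent to $-i$. Put
\[
a(x)=\prod_{j=1}^n(x+\alpha_j),\qquad W(x)=\prod_{i=1}^{p-1}(1-x/i)^{w_i}\in\F_p[x].
\]
Then $\deg W=n(p-1)/2$, and modulo $p$
\begin{equation}\label{eq:W}
(x+1)^nW(x+1)=a(x)W(x).
\end{equation}

\subsection{The $p$-adic Gamma function and Frobenius}
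Let $\theta=t\,d/dt$. The series $\sum A_jt^j$ is annihilated by $L=\theta^n-t\,a(\theta)$. By a \emph{solution} we always mean a solution of $Ly=0$.

\begin{lemma}\label{lem:E}
Let $p$ be good. There is a series $E_0\in1+X\Z_p[[X]]$ such that
\[
E_i(X)=E_0(X)\prod_{j=0}^{i-1}\frac{a(X+j)}{(X+j+1)^n}\qquad(0\le i<p)
\]
satisfies $E_i(pm)=A_{pm+i}/A_m$ for all integers $m\ge0$, and
\begin{equation}\label{eq:E}
E_i(X)\equiv(1-X^{p-1})^{-n/2}\,W(X+i)\mod p .
\end{equation}
The formula
\begin{equation}\label{eq:phi}
(\phi y)(t)=\sum_{i=0}^{p-1}t^i\,\bigl(E_i(p\theta)y^\sigma\bigr)(t^p)
\end{equation}
defines an overconvergent Frobenius structure on $L$.
\end{lemma}

\begin{proof}
For a positive integer $b$, let $G_b=\prod(1+X/j)$, taken over $0<j<b$ with $p\nmid j$. Bauer's congruence gives $G_{b+p^m}/G_b\equiv(1-X^{p-1})^{p^{m-1}} \bmod p^m$. So $b\mapsto G_b$ extends to $\Z_p$ by continuity in the $(p,X)$-adic topology, and
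\[
G_b(pm)=\frac{\G_p(pm+b)\,\G_p(1)}{\G_p(pm+1)\,\G_p(b)} .
\]
Take $E_0=\prod_jG_{\alpha_j}$. For $b=pb'-i$ with $0\le i<p$ we have
\[
(b)_{pm}=(-1)^{pm}p^m(b')_m\frac{\G_p(pm+b)}{\G_p(b)},\qquad
G_b\equiv\frac{(1-X^{p-1})^{b'}}{\prod_{j=1}^{i}(1-X/j)}\mod p .
\]
Apply these with $b'=\beta\in\alpha$ and $b=T\beta$, and the first also with $b=b'=1$. They give $E_0(pm)=A_{pm}/A_m$ and \eqref{eq:E} for $i=0$. The other $i$ follow from \eqref{eq:W}.

Evaluation at the points $X=pm$ shows that
\[
a(X+p-1)E_{p-1}(X)=p^na(X/p)E_0(X+p).
\]
Hence the sum for $L\phi y$ telescopes to $p^n\bigl(E_0(p\theta)Ly^\sigma\bigr)(t^p)$, and $\phi$ preserves solutions. Modulo $L$, the operator $\theta^j$ is a combination of $1,\dots,\theta^{n-1}$ whose coefficients lie in $\Z_p[(1-t)^{-1}]$ and have degree at most $j$. So the matrix of $\phi$ converges for $|1-t^p|>1/p$. It is invertible, because $\phi$ is triangular with diagonal $1,p,\dots,p^{n-1}$ on the usual basis of solutions at $t=0$.
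\end{proof}

\subsection{Hypergeometric motives}
We recall some facts from \cite{Katz,BCM,RRV2}. The family $H(\alpha|t)$ is polarized, its Gauss--Manin connection is that of the irreducible operator $L$, and its Hodge degrees are $0,1,\dots,n-1$. We normalize Hodge--Tate weights to agree with Hodge degrees.

At $t=1$ the exponents are $0,\dots,n-2$ and $n/2-1$. The vanishing cycle is a solution $y_*$ of exponent $n/2-1$. Every solution near $1$ is a holomorphic function plus a multiple of $y_*$ (for odd $n$) or of $y_*\log(t-1)$ (for even $n$).

Let $\widetilde V_p$ be the stalk at $1$ of the middle extension. It has rank $n-1$. For odd $n$ it equals $V_p(\alpha|1)$. For even $n$ it contains the line of vanishing cycles, of Hodge degree $n/2-1$, and the quotient is $V_p(\alpha|1)$. The Hodge degrees of $H(\alpha|1)$ are the $j\in[0,n-1]$ with $|2j-n+1|\ge2$.

Each $z\in K$ lies in a residue disc whose center $\omega$ is $0$, $\infty$ or a root of unity. Put $t_\omega=t-\omega$ and $t_\infty=1/t$, and let $N$ be twice the common denominator of $\alpha$. Let $\cS_\omega$ be the $K$-space of solutions that are polynomials in $t_\omega^{1/N}$ and $\log t_\omega$ with coefficients holomorphic on $|t_\omega|<1$.

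\begin{lemma}\label{lem:comp}
Let $p$ be good and $z\in K\setminus\{0,1\}$. Then $D_{\rm pst}(V_p(\alpha|z))\cong\cS_\omega$, with the following properties.
\begin{enumerate}
\item[(a)] Frobenius is a unit multiple of $\phi$.
\item[(b)] The step $F^j$ of the Hodge filtration consists of the solutions that vanish to order at least $j$ at $z$.
\item[(c)] The monodromy operator is a nonzero multiple of $d/d\log t_\omega$, and inertia acts through its action on $t_\omega(z)^{1/N}$.
\end{enumerate}
Moreover $\widetilde V_p$ is crystalline. Its module is the space of holomorphic solutions in $\cS_1$, with the same Frobenius and the limit Hodge filtration.
\end{lemma}

\begin{proof}
This is an application of the standard comparison theorems. Up to a Tate twist, $H(\alpha|t)$ is the lowest weight part of the middle cohomology of the variety
\[
\sum_jx_j=0,\qquad \prod_j(x_j/\gamma_j)^{\gamma_j}=t
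\]
in the torus of a projective space. The integers $\gamma_j$ divide $N$ and have sum zero \cite[\S\S3--4]{RRV2}. They are units at $p$. So the logarithmic form $dt/t$ has no zero along the coordinate hyperplanes, and it has one nondegenerate zero, above $t=1$, both in characteristic $0$ and modulo $p$. A toroidal modification and the blow-up of that zero give a proper log smooth family over $(\mathbb P^1_{\Z_p},\{0,1,\infty\})$. It becomes of Cartier type after extracting $t_\omega^{1/N}$ at the three marked points. Its relative log crystalline cohomology is a log $F$-isocrystal with the Gauss--Manin connection, and commutes with base change \cite{Shiho}.

For a proper log smooth scheme of Cartier type over a $p$-adic ring of integers, the semistable comparison theorem \cite{Bei,CN} identifies $D_{\rm st}$ of the cohomology of the open generic fiber with Hyodo--Kato cohomology. It respects Frobenius, monodromy, Galois action and filtration. Here the Hyodo--Kato cohomology is the fiber of the isocrystal at $\omega$, and its comparison with de Rham cohomology is parallel transport to $z$ \cite[\S5]{HK}. The polarization identifies horizontal sections with solutions. This gives the isomorphism and (c). The last assertion follows by applying the same theorem to the blown-up fiber at $1$ and its exceptional quadric, which have good reduction, and using the specialization map.

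By a theorem of Dwork, an irreducible regular connection with $p$-integral rational exponents, whose singular points are distinct modulo $p$, has at most one Frobenius structure up to a scalar \cite[\S2.3]{Ked}. The slopes of $\phi$ on $\cS_0$ are $0,\dots,n-1$. So weak admissibility shows that the scalar is a unit, which proves (a).

The Hodge filtration on an irreducible local system is unique up to shift. Euler's integral expresses the solutions as periods of a logarithmic form of top degree $n-1$. Hence the functional $y\mapsto y(t)$ spans the top step of the dual filtration. Griffiths transversality and a dimension count give (b).
\end{proof}

\begin{lemma}\label{lem:limit}
Let $y$ be a holomorphic solution at $1$ that lies in the step $F^j$ of the limit filtration. If $j<n/2$, then $y$ vanishes to order at least $j$ at $1$. For any $j$, it vanishes to order at least $j-1$, after subtracting a multiple of $y_*$ when $n$ is even.
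\end{lemma}

\begin{proof}
Consider a differential operator of order less than $j$ that takes all solutions to bounded functions near $1$. It defines a section of the dual canonical extension (over the double cover if $n$ is odd) that annihilates $F^j$. So its value on $y$ vanishes at $1$.

For $j<n/2$, apply this to $\theta^i$ with $i<j$. In general, let $\Theta y=(t-1)y_*\,(y/y_*)'$. This is holomorphic for every solution, so we may use $\theta^i\Theta$ with $i<j-1$.
\end{proof}

\subsection{Primes near $\sqrt n$}
Let $d$ be an integer with $n/5\le d\le3n/5$, and put $\rho_i=\langle n-d-w_i\rangle$. We say that $p$ is \emph{adapted to $d$} if
\begin{equation}\label{eq:adapted}
\sum_{1\le i\le p/\ell^2,\ \rho_i\le d/p}\rho_i\ \ge\ 5p .
\end{equation}

Let $P=\sqrt n\,\ell^A$, where $A=2$ or $A=14$, and write $\mathbf e(s)=e^{2\pi is}$. We use the equidistribution estimate of \cite[\S1.3]{MRSTT}. For fixed $C$, any interval $\cI\subset[P,2P]$ and any real $h$ with $|h|\le P^5$, it gives
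\begin{equation}\label{eq:equi}
\sum_{p\in\cI}\mathbf e(h/p)=\int_{\cI}\mathbf e(h/t)\frac{dt}{\log t}+O_C(P\ell^{-C}).
\end{equation}
For $h\ne0$, integration by parts bounds the integral by $O(P^2/(|h|\ell))$. A block of $\alpha$ has at most $n$ elements, so its denominator has at most one prime factor in $[P,2P]$. Hence this interval contains at most $n/(P-1)$ bad primes.

\begin{lemma}\label{lem:prime}
There is a good prime $p\in[P,2P]$ that does not divide $n$ and is adapted to $d$. If $A=2$ and $\sqrt n\,\ell^{13}\le b\le\frac34(n-d)$, we can also require $\|b/p\|\ge1/6$.
\end{lemma}

\begin{proof}
Put $\eta=n/(20P^2)$ and $I=\lfloor\ell^{4A+1}\rfloor$. For any prime $p\in[P,2P]$, let $S(p)$ count the $i\in[1,I]$ such that
\[
\eta/5\le\bigl\{(n-d-w(i/p))/p\bigr\}\le\eta .
\]
Each such $i$ has $\eta p/5\le\rho_i\le d/p$. So $p$ is adapted if $S(p)\ge25/\eta$.

We first bound the sum of $S(p)$ from below. Cut $[P,2P]$ into $M=\lceil400I\ell\rceil$ equal intervals and fix $i\le I$. By Lemma \ref{lem:blocks}(a), the monotone function $t\mapsto w(i/t)$ takes values in $[0,20\eta PI\ell]$. So on at least $M/2$ of the intervals it varies by at most $\eta P/10$. Let $\cI$ be one of these, and put $h=n-d-w(i/t_0)$ for some $t_0\in\cI$. Every $p\in\cI$ with $\{h/p\}\in[0.3\eta,0.9\eta]$ counts $i$.

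Choose a smooth function $\chi:\mathbb R/\Z\to[0,1]$ supported in that arc, with $\hat\chi(0)\gg\eta$ and $\hat\chi(j)\ll\eta(1+\eta|j|)^{-2}$. Truncate its Fourier series at $|j|\le n$ and apply \eqref{eq:equi}. This gives $\sum_{p\in\cI}\chi(h/p)\gg\eta P/(M\ell)$, and hence
\begin{equation}\label{eq:S}
\sum_pS(p)\gg I\eta P/\ell .
\end{equation}
For the second assertion, use the weight $\chi(h/p)\bigl(\sin^2(\pi b/p)-\frac14\bigr)$ instead. The new frequencies are $jh\pm b$. They are $\gg n$ in absolute value when $j\ne0$. For $j=0$ they contribute $O(\eta P^2/(b\ell))=o(\eta P/(M\ell))$. So \eqref{eq:S} still holds when the sum is restricted to $\|b/p\|\ge1/6$.

The primes with $S(p)<25/\eta$ contribute $O(P/(\eta\ell))$ to \eqref{eq:S}. At most one prime in the range divides $n$, and it contributes at most $I$. Both amounts are negligible.

Finally, suppose that the range contains $\nu>0$ bad primes. Then $\nu\ll\eta P$. They belong to distinct blocks, so Lemma \ref{lem:blocks}(b) gives $w((i+4)/p)-w(i/p)\ge\nu$ for all $p$ in the range and $i\le I$. The values $w(i/p)$ counted by $S(p)$ lie in $O(\eta I\ell)$ intervals of length at most $2\eta P$. Thus $S(p)\ll\eta I\ell\cdot\eta P/\nu$. The bad primes therefore contribute $O(\eta^2IP\ell)$, which is negligible because $\eta\ell^2\to0$.
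\end{proof}

\subsection{Some $p$-adic estimates}
Let $p$ be good and $\omega$ a root of unity in $K$. For a holomorphic $y\in\cS_\omega$, put $\mu_j(y)=(\theta^jy)(\omega)$. Then $p^j\mu_j\to0$. Define
\[
|y|_0=\sup_j|\mu_j|,\qquad |y|_1=\max_j|p^j\mu_j| .
\]
For a nonzero finite sequence $\xi=(\xi_j)_{j\ge0}$ in $\kappa$, put
\[
g(X)=(1-X^{p-1})^{-n/2}\sum_j\xi_jX^{-j-1}.
\]
Let $\Psi_\xi\in\kappa(x)$ be the sum, over $i=0,\dots,p-1$, of the principal parts of $\omega^iW(x)g(x-i)$ at $x=i$. It is nonzero, since it has a pole at $0$. The degree of a rational function means its order of pole at infinity. We say that $\xi$ has \emph{depth at least $s$} if $\deg\Psi_\xi<-s$.

\begin{lemma}\label{lem:iso}
We have $|\phi y|_0=|y|_1$. Suppose that $|y|_1=1$, and let $\xi_j$ be the reduction of $p^j\sigma(\mu_j(y))$. If $\phi y$ vanishes to order at least $s$ at some $z\in K$ in the disc, then $\xi$ has depth at least $s$.
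\end{lemma}

\begin{proof}
Assume $|y|_1=1$. By \eqref{eq:phi},
\[
\mu_j(\phi y)=\sum_{i=0}^{p-1}\omega^i\sum_{m\ge0}p^m\sigma(\mu_m(y))\,[X^m]\bigl((X+i)^jE_i(X)\bigr).
\]
This is integral. By \eqref{eq:E}, its reduction is the coefficient of $x^{-j-1}$ in the expansion of $\Psi_\xi$ at infinity. As $\Psi_\xi\ne0$, we get $|\phi y|_0=1$. Taylor's formula in $\log(t/\omega)$ gives $(\theta^j\phi y)(z)\equiv\mu_j(\phi y)\bmod p$, and the last claim follows.
\end{proof}

In particular $|y|_0$ is finite, because $\phi$ is bijective.

\begin{lemma}\label{lem:ystar}
Let $n$ be odd, $p\nmid n$ and $p\ge\sqrt n\,\ell^2$. In the variable $\tau$ given by $t=e^{p\tau}$, the solution $y_*$ is a multiple of $\tau^{n/2-1}G(\tau)$, where $G\in1+p\tau\Z_p[[\tau]]$ converges on $|\tau|\le1$.
\end{lemma}

\begin{proof}
For a half-integer $c$, put $\epsilon_c=(\log t)^c/\G(c+1)$, omitting the common factor $\G(\frac12)$. Then $\theta\epsilon_c=\epsilon_{c-1}$ and $t\epsilon_c=\sum_i\binom{c+i}i\epsilon_{c+i}$. Substitute $y_*=\sum s_j\epsilon_{n/2-1+j}$, with $s_0=1$, into $Ly=0$. This gives $js_j\in\sum_{i<j}\Z_ps_i$, so $v(s_j)\ge-v(j!)$.

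The coefficient of $\tau^j$ in $G$ is $p^js_j/(n/2)_j$. Its valuation is at least $1$ for $j=1$, and at least $j-1$ for $2\le j<p$. For $j\ge p$ it is at least $j-2j/(p-1)-\log_p(n+2j)$.
\end{proof}

\section{A zero estimate modulo $p$}\label{s:zero}

Our method is as follows. A small factor of the motive gives, through Lemma \ref{lem:iso}, a sequence $\xi$ of a very special form and of large depth. A differential operator then turns $\Psi_\xi$ into a polynomial $R$ of degree less than $5p$. At an adapted prime, $R$ has at least $5p$ zeros. A separate argument shows that $R\ne0$.

In this section $p$ is good and $\sqrt n\,\ell^2\le p\le n^{2/3}$, so that $n/p=o(p)$. The function $Y=x-x^p$ is a local parameter at each $i\in\F_p$. It is invariant under $x\mapsto x+1$, and $dY=dx$. So the principal part of $g(x-i)$ is $\sum_{m\ge0}g_mY^{-m-1}$, with coefficients independent of $i$:
\[
g_m=\sum_j\xi_j\,[X^{j-m}](1-X^{p-1})^{m-n/2}.
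\]
For $j\le n$, the entry $\xi_j$ therefore contributes
\begin{equation}\label{eq:chain}
(-1)^h\frac{(j+1-n/2)_h}{h!}\,\xi_j\quad\text{to }g_{j-h(p-1)},\qquad0\le h\le\frac j{p-1}.
\end{equation}
Note that $j-h(p-1)\equiv j+h\bmod p$.

Write $\Psi=\Psi_\xi$ and $u=Y\Psi/W$. At $x=i$ we have
\begin{equation}\label{eq:u}
u\equiv\omega^i\sum_mg_mY^{-m}\mod Y^{1-w_i}\kappa[[Y]] .
\end{equation}
For $\lambda\in\kappa$, let $D=-Y(d/dx+\lambda)$. It preserves each $Y^{-m}\kappa[[Y]]$, and acts on the leading coefficient as multiplication by $m$. Suppose that a polynomial $\Pi\ne0$ satisfies
\begin{equation}\label{eq:Pi}
\Pi(D)\sum_m g_mY^{-m}\in Y\kappa[[Y]] .
\end{equation}
Then by \eqref{eq:u} the function $R=(W/Y)\,\Pi(D)u$ is a polynomial, and
\begin{equation}\label{eq:R}
\deg R\le\deg\Psi+p\deg\Pi .
\end{equation}

\begin{lemma}\label{lem:nonzero}
Let $\lambda=0$ and $\deg\Psi+p\deg\Pi<5p$. Suppose that there is an integer $c$ with $\langle n-2-2c\rangle\ge p/7$ such that the set of $m\equiv c\bmod p$ with $g_m\neq0$ is nonempty and contained in $[0,2p)$. Then $R\ne0$.
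\end{lemma}

\begin{proof}
Suppose that $\Pi(D)u=0$. Put $u_1=(1-(D-c)^{p-1})u$. This projection keeps exactly the terms $Y^{-m}$ with $m\equiv c$ in each local expansion. Reducing the projector modulo $\Pi$ shows that $\Psi_1=Wu_1/Y$ has degree less than $5p$. By \eqref{eq:W},
\begin{align*}
Z(x)&:=x^n\Psi_1(x)-\omega\,a(x-1)\Psi_1(x-1)\\
&\phantom{:}=\frac{x^nW(x)}Y\bigl(u_1(x)-\omega u_1(x-1)\bigr).
\end{align*}
By \eqref{eq:u}, the principal parts in the first expression cancel at $x=1,\dots,p-1$. At $x=0$ what remains is a multiple of $x^nW\sum_{m\equiv c}g_mY^{-m-1}$, which is regular because $2p\le n$. Thus $Z$ is a polynomial of degree less than $n+5p$.

Suppose that $Z\ne0$. Its order at $i\in[1,p-1]$ is congruent to $w_i-1-c$. So its orders at $i$ and $p-i$ add up to at least $\langle n-2-2c\rangle\ge p/7$. This gives $\deg Z\ge p(p-1)/14>n+5p$, a contradiction.

Suppose that $Z=0$. Then $u_1$ has the same order at all points of $\F_p$. By \eqref{eq:u} at $x=0$, this order is finite and exceeds $-2p$. Hence $\deg\Psi_1\ge n(p-1)/2-2p^2>5p$, again a contradiction.
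\end{proof}

We write $i^{\underline j}=i(i-1)\cdots(i-j+1)$.

\begin{lemma}\label{lem:zero}
There is no nonzero $\xi$ of any of the following three kinds.
\begin{enumerate}
\item[(a)] $\xi$ is supported on $\{d,d+1\}$ and has depth at least $d-p$. Here $p$ is adapted to $d$, and $B=2d+2-n$ satisfies $B=-1$, or $1\le B\le p/2$, or $\|B/p\|\ge1/6$.
\item[(b)] $n=2k+1$, the prime $p$ is adapted to $d=k-1$, and $\xi$ has depth at least $k$ and the form
\[
\xi_j=(-\lambda)^{-j}\sum_{k\le i<k+k/(p-2)}c_i\,i^{\underline j},\qquad \lambda\in\kappa^\times,\ c_i\in\kappa .
\]
\item[(c)] $\omega=1$, and $\xi$ is supported on $\{m,m+1,n/2-1,e,e+1\}$ and has depth at least $e$. Here $0\le m\le n/5$, $e=n-2-m$ and $\|(e-m)/p\|\ge1/6$. The index $n/2-1$ is absent if $n$ is odd.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) and (b), let $J=\lfloor d/p\rfloor$ and
\[
\Pi(D)=D\prod_{h=0}^{J+2}(D-d-h).
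\]
In (a) take $\lambda=0$. Then \eqref{eq:Pi} follows from \eqref{eq:chain}. In (b) take the given $\lambda$. Here $\xi_j=0$ for $j\ge p$, so $\sum g_mY^{-m}$ differs from $\sum\xi_jY^{-j}$ by a constant. Modulo $Y\kappa[[Y]]$, the operator $D$ kills constants and acts on $\sum_j(-\lambda)^{-j}i^{\underline j}Y^{-j}$ as multiplication by $i$. So \eqref{eq:Pi} holds again. In both cases \eqref{eq:R} gives $\deg R<5p$.

Let $i$ be an index occurring in \eqref{eq:adapted}. Then $w_{p-i}=n-w_i\ge n-n/\ell$ exceeds the order of pole of $g$, so $\Psi$ is regular at $x=p-i$. There $u$ lies in $Y^{1-n+w_i}\kappa[[Y]]$. On the first $\rho_i$ graded pieces of this module, $D$ acts by $d+\rho_i-1,\dots,d$. These are roots of $\Pi$, so $R$ vanishes to order at least $\rho_i$ at $p-i$. By \eqref{eq:adapted}, $R=0$.

In (b) this is impossible, since for $\lambda\neq0$ the operator $D$ raises the degree of every nonzero rational function by exactly $p$.

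In (a), choose $j\in\{d,d+1\}$ with $\xi_j\ne0$. Put $h=\lfloor j/(p-1)\rfloor$ and $c=j-h(p-1)<p$. The hypothesis on $B$ and \eqref{eq:chain} show that $g_c\ne0$. The only other index congruent to $c$ that can occur is $c+p$. Finally,
\[
n-2-2c\equiv-\bigl(B+2(j-d)+2h\bigr)\mod p,
\]
with $h\ge1$ and $h=o(p)$, so $\langle n-2-2c\rangle\ge p/7$. This contradicts Lemma \ref{lem:nonzero}.

For (c), take $\lambda=0$. If $j\ge n/2+p$, then $WY^{-j-1}$ has degree less than $-n$ and equals the sum of its principal parts. Since $\omega=1$, we may subtract multiples of these functions from $\Psi$. This deletes all $g_j$ with $j\ge n/2+p$ and preserves $\deg\Psi<-e$.

By \eqref{eq:chain}, the remaining indices occupy at most $(n/2+m)/p+O(1)$ classes modulo $p$. (The entry $\xi_{n/2-1}$ contributes only $g_{n/2-1}$.) Let $\Pi$ have these classes as its roots. Then
\[
\deg\Psi+p\deg\Pi\le-n/2+2m+O(p)<0,
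\]
and so $R=0$.

If $\xi$ is supported on $n/2-1$ alone, then $\Psi$ is a multiple of $WY^{-n/2}$. This has degree $-n/2$, contrary to the assumed depth. Otherwise choose $j\in\{m,m+1,e,e+1\}$ with $\xi_j\ne0$, and define $h$ and $c$ as above. Put $b=e-m$, so that $n/2-1-m=b/2$. Since $\|b/p\|\ge1/6$, the classes arising from $\{m,m+1\}$, from $n/2-1$ and from $\{e,e+1\}$ are disjoint. For the same reason $g_c\ne0$. Also $n-2-2c\equiv\pm b+O(n/p)$. So Lemma \ref{lem:nonzero} again gives a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{thm:1}, \ref{thm:2} and \ref{thm:3}}

\subsection{Proof of Theorem \ref{thm:1}}
We use Theorem \ref{thm:3}, which is proved below. For large $n$, its prime is unramified in $F$, so $H(\alpha|z)$ has no Tate class. Thus $n$ is bounded in terms of $F$, and only finitely many $\alpha$ remain.

Fix one of them and a prime $p$. The Lie algebra of the geometric monodromy group of $V_p(\alpha|t)$ is semisimple, by Deligne's theorem. For such a local system on a curve, \cite{CT} shows that, for all but finitely many $z\in F$, the Galois image at $z$ is open in the image of the fundamental group. An open normal subgroup of the geometric monodromy group acts semisimply. It also contains a regular unipotent element, coming from $t=0$, so it acts irreducibly. Hence these $z$ have no Tate class. \qed

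\subsection{Proof of Theorem \ref{thm:2}}
It suffices to bound $n$. Suppose that $n$ is large and that $H(\alpha|1)$ has a summand of rank $2$, with Hodge degrees $m<n-1-m$. Put $e=n-2-m$ and $b=e-m$. Then $b\ge1$. We choose a good prime $p\in[P,2P]$ as follows.
\begin{enumerate}
\item[(i)] If $b<\sqrt n\,\ell^{13}$, take $A=14$ and $p$ adapted to $e$.
\item[(ii)] If $b\ge\sqrt n\,\ell^{13}$ and $m>n/5$, take $A=2$ and $p$ adapted to $m$, with $\|b/p\|\ge1/6$.
\item[(iii)] If $m\le n/5$, take $A=2$ and $\|b/p\|\ge1/6$.
\end{enumerate}
The first two choices are possible by Lemma \ref{lem:prime}. The third is possible because, by \eqref{eq:equi}, a positive proportion of the primes in $[P,2P]$ satisfy $\|b/p\|\ge1/6$.

By Lemma \ref{lem:comp}, the preimage of the summand in $\widetilde V_p$ gives a $\phi$-stable space $\mathcal V$ of holomorphic solutions at $1$. We describe the case of even $n$, where $\dim\mathcal V=3$. For odd $n$, omit $y_*$ and its contribution throughout.

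By Lemma \ref{lem:limit}, every element of $\mathcal V$ vanishes to order at least $m$ at $1$, and some $y_e\ne0$ in $\mathcal V$ vanishes to order at least $e$. Normalize $|y_e|_0=|y_*|_0=1$. The slope of $y_*$ is $n/2-1$, so $|y_*|_1=p^{1-n/2}$ by Lemma \ref{lem:iso}. Hence $\mu_{n/2-1}(y_*)$ is a unit, while $\mu_{n/2-1}(y_e)=0$. We can therefore complete $y_e,y_*$ by an element $y_m$ to a basis of the unit ball $\Lambda_0\subset\mathcal V$ of $|\cdot|_0$.

Let $\Lambda_1$ be the unit ball of $|\cdot|_1$ in $\mathcal V$. Lemma \ref{lem:iso} gives $\phi\Lambda_1=\Lambda_0$. By weak admissibility, the length of $\Lambda_1/\Lambda_0$ is the sum of the Hodge degrees, namely $m+(n/2-1)+(e+1)$. It follows that
\begin{equation}\label{eq:lattice}
p^{-m}y_m,\quad p^{1-n/2}y_*,\quad p^{-e}y_e\quad\text{span a sublattice of colength $1$ in }\Lambda_1 .
\end{equation}

For $d=m$ and $d=e$, this shows that $|y_d|_1\ge p^{-d-1}$. Rescale $y_d$ so that $|y_d|_1=1$. Its sequence $\xi$ is then supported on $\{d,d+1\}$. It has depth at least $m$, because $\phi y_d\in\mathcal V$. This contradicts Lemma \ref{lem:zero}(a), with $d=e$ and $B=b$ in case (i), and with $d=m$ and $B=-b$ in case (ii).

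In case (iii), keep the original normalization and consider $y=\phi^{-1}y_e$. Its sequence $\xi$ has depth at least $e$. By \eqref{eq:lattice},
\[
y=c_mp^{-m-1}y_m+c_*p^{-n/2}y_*+c_ep^{-e-1}y_e
\]
with integral coefficients. Since $p^{n/2-1}\mu_{n/2-1}(y)$ is integral, $p$ divides $c_*$. So $\xi$ is supported on $\{m,m+1,n/2-1,e,e+1\}$, contrary to Lemma \ref{lem:zero}(c). \qed

\subsection{Proof of Theorem \ref{thm:3}}
Let $p$ be given by Lemma \ref{lem:prime} with $A=2$ and $d=k-1$. Suppose that a fixed vector exists for some $z\in K\setminus\{0,1\}$. The Hodge--Tate weights are distinct, so all such vectors lie on one line, and this line is stable under inertia. Lemma \ref{lem:comp} gives a nonzero $y\in\cS_\omega$ that is free of logarithms, is an eigenvector of inertia, and satisfies
\begin{equation}\label{eq:eigen}
\phi y=p^ky,\qquad \operatorname{ord}_zy\ge k .
\end{equation}
If $\omega=0$, then $y$ is a multiple of $\sum A_jt^j$. This series is fixed by $\phi$, so its slope is $0$ and not $k$. Three cases remain.

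\medskip\noindent\emph{Case 1: $\omega$ is a root of unity, and $v(z-1)\le1$.}
Here $y$ is holomorphic. This is clear if $\omega\ne1$. If $v(z-1)=1$, inertia acts nontrivially on $y_*$, so $y$ is either holomorphic or a multiple of $y_*$. The latter is excluded because $y_*(z)\ne0$ by Lemma \ref{lem:ystar}.

Normalize $|y|_0=1$. Then $|p^{-k}y|_1=1$. Put $\zeta_j=p^{j-k}\sigma(\mu_j(y))$. By Lemma \ref{lem:iso}, the $\zeta_j$ are integral, and their reduction $\xi$ is nonzero and has depth at least $k$. Clearly $\xi_j=0$ for $j>k$.

Write $\sigma(z/\omega)=e^{p\lambda}$, with $\lambda$ integral. By \eqref{eq:eigen}, the function $H(\tau)=\sum\zeta_j\tau^j/j!$ has a zero of order at least $k$ at $\lambda$. Also $v(H^{(i)}(\lambda))\ge i-k$, and
\begin{equation}\label{eq:taylor}
\zeta_j=\sum_{i\ge\max(j,k)}H^{(i)}(\lambda)\frac{(-\lambda)^{i-j}}{(i-j)!}.
\end{equation}
If $p\mid\lambda$, this gives $\xi_j=0$ for $j<k$. That contradicts Lemma \ref{lem:zero}(a) with $B=-1$.

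If $\lambda$ is a unit, put $c_i=H^{(i)}(\lambda)(-\lambda)^i/i!$. Then \eqref{eq:taylor} reads $\zeta_j=(-\lambda)^{-j}\sum_{i\ge k}c_i\,i^{\underline j}$. For $i\ge k+k/(p-2)$ we have $v(c_i)>i-k-i/(p-1)\ge0$. The remaining $i$ are distinct modulo $p$. So a Vandermonde determinant and the integrality of the $\zeta_j$ show that the remaining $c_i$ are integral. This contradicts Lemma \ref{lem:zero}(b).

\medskip\noindent\emph{Case 2: $v(z-1)\ge2$.}
Write $y=y^++Cy_*$ with $y^+$ holomorphic. Then $\phi y^+=p^ky^+$, and $y^+\ne0$ by Lemma \ref{lem:ystar}. Define $\xi$, $H$ and $\lambda$ from $y^+$ as in Case 1. Again $\xi\neq0$, and $\xi_j=0$ for $j>k$. Since $|y^+|_1=p^{-k}$, we have $p\mid\mu_j(y^+)$ for $j<k$. So the proof of Lemma \ref{lem:iso} shows that $\xi$ has depth at least $k$.

With $G$ as in Lemma \ref{lem:ystar}, write $H/G=\sum\zeta'_j\tau^j/j!$. The $\zeta_j'$ are integral and reduce to $\xi_j$. The sum of $H/G$ and a multiple of $\tau^{k-1/2}$ vanishes to order at least $k$ at $\lambda$. Apply $\tau\,d/d\tau-(k-\frac12)$. It follows that
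\[
\sum_j(j-k+\tfrac12)\,\zeta_j'\,\tau^j/j!
\]
vanishes to order at least $k-1$ at $\lambda$.

Since $p\mid\lambda$, Taylor's formula shows that $(j-k+\frac12)\zeta_j'$ is divisible by $p$ for $j=k-2$, and by $p^2$ for $j<k-2$. The factor $j-k+\frac12$ is a unit for $j=k-2$. In the whole range it has valuation at most $1$, because $n<p^2$. So $\xi$ is supported on $\{k-1,k\}$, contrary to Lemma \ref{lem:zero}(a).

\medskip\noindent\emph{Case 3: $\omega=\infty$.}
Put $V=-v(z)\ge1$. Write $y=\sum_{u\in U}b_ut^{-u}$, where $U\subset\alpha+\Z_{\ge0}$ and all $b_u\ne0$. Since $y$ is an eigenvector of inertia, $U$ lies in one coset of $V_0^{-1}\Z$, where $V_0$ is the part of $V$ prime to $p$. Put $f(u)=v(b_u)+uV$. This tends to infinity with $u$.

The equation $Ly=0$ gives $a(u)b_{u+1}=u^nb_u$. So for $u\in U$ with $u>1$,
\begin{equation}\label{eq:step}
f(u)-f(u-1)\ge V-\sum_{\beta\in\alpha}v(u-\beta).
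\end{equation}
The equation $\phi y=p^ky$ gives $p^kb_{pu-j}=E_j(-pu)\sigma(b_u)$ for $0\le j<p$. The nonunit factors of $E_j(-pu)$ are the numbers $p(\beta-u)$, for $\beta\in\alpha$ with $\beta<j/p$. Hence
\begin{equation}\label{eq:frob}
f(pu-j)-f(u)=(pu-j-u)V-k+w_j+\sum_{\beta<j/p}v(u-\beta).
\end{equation}

Let $f$ attain its minimum at $u_0$. Put $\delta=n^{2/3}$ and
\[
\cN=\{u\in U: f(u)\le f(u_0)+\delta\}.
\]
Write $u\in\cN$ as $pu'-j$ with $0\le j<p$. Then $u'\in U$, and \eqref{eq:frob} gives
\begin{equation}\label{eq:size}
(1-1/p)\,uV\le k-w_j+V+\delta .
\end{equation}

We claim that $|\cN|>k$. Let $h(x)=\prod(x-u)$, taken over $u\in\cN\setminus\{u_0\}$. We first check that $v(h(u_0))<\delta$.

If $V\le n/10$, then \eqref{eq:size} puts $\cN$ among $n$ consecutive terms of a progression with step $1/V_0$. So $v(h(u_0))\le n/(p-1)$.

If $V>n/10$, then \eqref{eq:size} puts $\cN$ in the set $\widetilde\cA=(\alpha+\Z_{\ge0})\cap(0,7]$. By Lemma \ref{lem:blocks}(a), each class modulo $p$ contains $O(\sqrt{n\ell})$ elements of $\widetilde\cA$. Distinct elements of $\widetilde\cA$ satisfy $v(u-u')\le3$, because $7(n\ell)^2<p^4$. So $v(h(u_0))\ll\sqrt{n\ell}$.

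In both cases, the term $u=u_0$ is the unique term of least valuation in
\[
\bigl(h(-\theta)y\bigr)(z)=\sum_{u\in U}b_uz^{-u}h(u).
\]
This sum is therefore nonzero. By \eqref{eq:eigen}, $\deg h\ge k$, which proves the claim.

Suppose that $V\le n/10$. By \eqref{eq:size}, every $u\in\cN$ has $uV\le0.61n$. If $j>p/2$, then $w_j>k$, and so $uV\le0.11n$. Along the progression, $j\equiv-u$ runs periodically through all classes modulo $p$. Hence
\[
|\cN|\le0.11n+0.25n+o(n)<k,
\]
a contradiction.

From now on $V>n/10$, and \emph{almost all} means all but $o(n)$. Call $u\in\widetilde\cA$ \emph{light} if at most $\delta$ parameters, counted with multiplicity, are congruent to $u$ modulo $p$. At most $n^{1/3}$ classes fail this condition, so almost all elements of $\widetilde\cA$ are light. A light $u>1$ in $U$ has $f(u)-f(u-1)\ge V-3\delta>\delta$ by \eqref{eq:step}, so it is not in $\cN$. Thus almost all elements of $\cN$ lie in the set $\cA$ of distinct parameters.

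For $u\in\cA$ and $j=\lfloor pu\rfloor$, define
\[
\Delta(u)=(Tu-u)V+\tfrac12(w_j+w_{j+1}-n).
\]
Then $\Delta(1-u)=-\Delta(u)$. Since $j/p<u$, we have $E_j(-pu)\ne0$, so $T$ permutes $U\cap\cA$. Recall that $w_{j+1}-w_j$ counts the parameters congruent to $Tu$. So if $u\in U\cap\cA$ and both $u$ and $Tu$ are light, \eqref{eq:frob} gives
\begin{equation}\label{eq:Delta}
|f(Tu)-f(u)-\Delta(u)|\le4\delta .
\end{equation}
On each interval $(j/p,(j+1)/p)$, the function $\Delta$ is linear with slope $(p-1)V$. The points of $U$ are at least $1/V$ apart. Hence only $O(\delta+p)=o(n)$ elements of $U\cap\cA$ have $|\Delta(u)|\le5\delta$.

It follows from \eqref{eq:Delta} that almost all $u\in\cN$ satisfy $\Delta(u)>0$ and $\Delta(T^{-1}u)<0$. Let $\cA^+$ and $\cA^-$ be the subsets of $\cA$ where $\Delta$ is positive and negative. They have the same size, at most $n/2$, while $|\cN|>k$. So, up to $o(n)$ elements,
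\[
\cA^+=\cN,\qquad\cA^-=T^{-1}(\cN\cap\cA),\qquad \cA=\cA^+\cup\cA^- .
\]

This has three consequences. First, $U\cap\cA$ has $n-o(n)$ elements, so $V\ge n-o(n)$. Second, $\alpha$ is a union of distinct blocks up to $o(n)$ elements, so $w(s)=ns+o(n)$ uniformly in $s$. Third, $u$ and $T^2u$ both lie in $\cN$ for almost all $u\in\cA^+$. By \eqref{eq:Delta} and the symmetry $u\mapsto1-u$, we get $\Delta(u)+\Delta(Tu)=O(\delta)$ for almost all $u\in\cA$. With $x_i=T^iu-\frac12$, this says
\begin{equation}\label{eq:final}
(x_2-x_0)+\frac nV(x_0+x_1)=o(1)\qquad\text{for almost all }u\in\cA .
\end{equation}

Multiply \eqref{eq:final} by $x_2-x_0$ and take the mean $\mathbb E$ over $\cA$. Since $T$ is a permutation,
\[
\mathbb E\,(x_0+x_1)(x_2-x_0)=-\tfrac12\,\mathbb E\,(x_2-x_0)^2 .
\]
As $n/V\le1+o(1)$, we obtain $\mathbb E\,(x_2-x_0)^2=o(1)$. Now $x_2-x_0\equiv(p^2-1)u\bmod1$. So Lemma \ref{lem:blocks}(c) shows that $x_2=x_0$ for almost all $u$. Then \eqref{eq:final} gives $\mathbb E\,(x_0+x_1)^2=o(1)$, and $x_0+x_1\equiv(p+1)u\bmod1$. By Lemma \ref{lem:blocks}(c) again, $(p+1)u\in\Z$ for almost all $u\in\cA$. But $(0,1)$ contains only $p=o(n)$ such numbers, whereas $|\cA|=n-o(n)$. This contradiction completes the proof. \qed

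\begin{rem}
We have not computed $n_0$, and the value given by the proof would be very large. The tables in \cite{CG} suggest that the true bound over $\Q$ is $k\le4$. The finiteness for each fixed $\alpha$ rests on \cite{CT} and is ineffective. So our results do not decide whether those tables are complete.
\end{rem}

\begin{thebibliography}{99}
\bibitem{Bei} A. Beilinson, \emph{On the crystalline period map}, Camb. J. Math. 1 (2013).
\bibitem{BCM} F. Beukers, H. Cohen and A. Mellit, \emph{Finite hypergeometric functions}, Pure Appl. Math. Q. 11 (2015).
\bibitem{BL} B. Bhatt and J. Lurie, \emph{Absolute prismatic cohomology}, arXiv:2201.06120.
\bibitem{CT} A. Cadoret and A. Tamagawa, \emph{A uniform open image theorem for $\ell$-adic representations, I}, Duke Math. J. 161 (2012).
\bibitem{CG} H. Cohen and J. Guillera, \emph{Rational hypergeometric Ramanujan identities for $1/\pi^c$: survey and generalizations}, arXiv:2101.12592.
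\bibitem{CN} P. Colmez and W. Nizio\l, \emph{Syntomic complexes and $p$-adic nearby cycles}, Invent. Math. 208 (2017).
\bibitem{DPVZ} L. Demb\'el\'e, A. Panchishkin, J. Voight and W. Zudilin, \emph{Special hypergeometric motives and their $L$-functions: Asai recognition}, arXiv:1906.07384.
\bibitem{Dw} B. Dwork, \emph{$p$-adic cycles}, Publ. Math. IH\'ES 37 (1969).
\bibitem{GR} A. Granville and O. Ramar\'e, \emph{Explicit bounds on exponential sums and the scarcity of squarefree binomial coefficients}, Mathematika 43 (1996).
\bibitem{HK} O. Hyodo and K. Kato, \emph{Semi-stable reduction and crystalline cohomology with logarithmic poles}, Ast\'erisque 223 (1994).
\bibitem{Katz} N. M. Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Stud. 124, Princeton, 1990.
\bibitem{Ked} K. S. Kedlaya, \emph{Frobenius structures on hypergeometric equations}, arXiv:1912.13073.
\bibitem{Kil} T. Kilbourn, \emph{An extension of the Ap\'ery number supercongruence}, Acta Arith. 123 (2006).
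\bibitem{Long} L. Long, \emph{Hypergeometric evaluation identities and supercongruences}, Pacific J. Math. 249 (2011).
\bibitem{LTYZ} L. Long, F.-T. Tu, N. Yui and W. Zudilin, \emph{Supercongruences for rigid hypergeometric Calabi--Yau threefolds}, Adv. Math. 393 (2021).
\bibitem{MRSTT} K. Matom\"aki, M. Radziwi\l\l, X. Shao, T. Tao and J. Ter\"av\"ainen, \emph{Singmaster's conjecture in the interior of Pascal's triangle}, arXiv:2106.03335.
\bibitem{RRV1} D. P. Roberts and F. Rodriguez Villegas, \emph{Hypergeometric supercongruences}, 2017 MATRIX Annals, Springer, 2019.
\bibitem{RRV2} D. P. Roberts and F. Rodriguez Villegas, \emph{Hypergeometric motives}, Notices Amer. Math. Soc. 69 (2022).
\bibitem{Shiho} A. Shiho, \emph{Relative log convergent cohomology and relative rigid cohomology I, II}, arXiv:0707.1742, arXiv:0707.1743.
\bibitem{vH} L. van Hamme, \emph{Some conjectures concerning partial sums of generalized hypergeometric series}, in: $p$-adic functional analysis (Nijmegen, 1996), Dekker, 1997.
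\bibitem{Zud} W. Zudilin, \emph{Ramanujan-type supercongruences}, J. Number Theory 129 (2009).
\end{thebibliography}

\end{document}
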